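\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
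\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sExt}{{\mathcal E}xt}
\newcommand{\tsum}{\textstyle{\sum}}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\dc}{\omega^{\bullet}}
\newcommand{\udc}{\underline{\omega}^{\bullet}}
\newcommand{\item1}[1]{\smallskip\noindent(#1)\ }

\begin{document}

\title[Higher direct images of structure sheaves]{Higher direct images of structure sheaves and Du~Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a flat, projective morphism to any Noetherian $\QQ$-scheme, we prove that the $i$th direct image of the structure sheaf is locally free if $i$ is less than the depth of the fibers along the set where the total space is not rational and the fiber is not Du~Bois. This range is sharp. Over a smooth base we also allow log canonical singularities whose centers are equidimensional, and we show that dominant centers are not enough.
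\end{abstract}

\maketitle

Let $g:X\to S$ be a flat, projective morphism in characteristic 0. Two quite different conditions are known to make the numbers $h^i(X_s,\OO_{X_s})$ locally constant. Du~Bois and Jarraud \cite{DJ74} assume that the fibers are Du~Bois, and allow any base. Koll\'ar and Kov\'acs \cite[Thm.1]{KK25} assume that $X$ and $S$ are varieties and that $X$ has rational singularities, and allow any fibers. They leave open what the optimal assumption is, and they expect their theorem to hold over more general bases.

We prove that the two conditions can be mixed point by point, over an arbitrary base. We also find the degrees in which the conclusion survives if both conditions fail along a subset.

\begin{thm}\label{main.thm}
Let $S$ be a Noetherian $\QQ$-scheme, $g:X\to S$ a flat, projective morphism, $s\in S$ a point and $Z\subset X_s$ a closed subset. Assume that, at every point $x\in X_s\setminus Z$,
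\begin{enumerate}
\item either $X$ has a rational singularity,
\item or $X_s$ has a Du~Bois singularity.
\end{enumerate}
Then, for every $i<\depth_Z\OO_{X_s}$, the sheaf $R^ig_*\OO_X$ is locally free and commutes with base change in a neighborhood of $s$.
\end{thm}

\begin{rems}
Here $\depth_Z\OO_{X_s}$ is the minimum of $\depth\OO_{X_s,z}$ over all points $z\in Z$, and it is $\infty$ if $Z=\emptyset$. If $S$ is not excellent, we read (\ref{main.thm}.1) as a condition on the completion of $\OO_{X,x}$. We do not assume that $X$ is CM or that $S$ is reduced.

If $\depth_Z\OO_{X_s}\geq\dim X_s$, then the conclusion holds for all $i$, since base change is automatic in the top degree. Thus it holds if $X$ is CM and its non-rational locus is finite over $S$. For varieties, \cite[Thm.24]{KK25} proves this when that locus does not dominate $S$. Similarly, the condition on the generic fiber can be dropped from \cite[Cor.25]{KK25}, which gives the smoothness of $\mathbf{Pic}^\circ(X/S)$.

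The cases $i=0,1$ contain two classical results in characteristic 0. These are the cohomological flatness in degree 0 of a normal scheme over a DVR \cite{Ray70}, and the constancy of $h^1(X_s,\OO_{X_s})$ for normal fibers \cite[VI.2.7]{FGA}.

The bound on $i$ is sharp for every positive value of the depth, even if $S$ is a curve, the fibers are reduced and Gorenstein, and the general fiber is smooth; see Example~\ref{sharp.exmp}. For $i=1$ this answers \cite[Question 14]{KK25}.
\end{rems}

The proof is in Paragraph~\ref{main.pf}. Theorem~\ref{main.thm} and an extra argument, given in Paragraph~\ref{split.pf}, extend all parts of \cite[Thm.1]{KK25} to excellent bases.

\begin{cor}\label{exc.cor}
Let $S$ be a Noetherian, excellent $\QQ$-scheme and $g:X\to S$ a flat, projective morphism, where $X$ has rational singularities. Then
\begin{enumerate}
\item all the $R^ig_*\OO_X$ and $R^ig_*\omega_{X/S}$ are locally free and compatible with base change,
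\item $Rg_*\OO_X$ and $Rg_*\omega_{X/S}$ are the direct sums of their shifted cohomology sheaves, and
\item $R^ig_*\omega_X\cong\omega_S\otimes R^ig_*\omega_{X/S}$ if $S$ has a dualizing sheaf.
\end{enumerate}
\end{cor}

The splitting (\ref{exc.cor}.2) can fail for families with Du~Bois fibers; see Example~\ref{nonsplit.exmp}.

It is natural to try to replace ``rational'' by ``Du~Bois'' or ``log canonical'' (lc) in (\ref{main.thm}.1), assuming that all lc centers dominate $S$. This fails already for normal crossing singularities over $\Aff^2$; see Example~\ref{dominant.exmp}. It works if the centers are equidimensional over $S$. Below we count $Y$ itself among the lc centers of a pair $(Y,\Delta)$.

\begin{thm}\label{lc.thm}
Let $S$ be a smooth complex variety and $s\in S$ a closed point. Then Theorem~\ref{main.thm} stays true if we allow the following third possibility at the points $x\in X_s\setminus Z$.
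\begin{enumerate}
\item Some neighborhood $U\subset X$ of $x$ is a reduced union of lc centers of an lc pair $(Y,\Delta)$, and $\dim(W\cap X_s)\leq\dim W-\dim S$ for every lc center $W\subset U$.
\end{enumerate}
In particular, if $g:X\to S$ is flat and projective, $(X,\Delta)$ is lc, and every lc center is dominant and equidimensional over $S$, then all the $R^ig_*\OO_X$ are locally free and commute with base change.
\end{thm}

\begin{rems}
The induction by hyperplane sections in Lemma~\ref{pure.lem} is the one used in \cite{KK25}. We run it for the lowest Hodge pieces of pure Hodge modules, which were studied by Saito \cite{Sai91}, and apply it to the simple constituents of the dual of the constant Hodge module. For related uses of lowest Hodge pieces see \cite{MP22, Par23}. The general base is reached by Popescu's desingularization and Elkik's deformation theorem.

Two questions are not settled here. We do not know whether ``projective'' can be weakened to ``proper'' in Theorem~\ref{main.thm}, or whether Theorem~\ref{lc.thm} holds when $S$ has rational singularities.
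\end{rems}

\subsection*{The proof of Theorems~\ref{main.thm} and \ref{lc.thm}}{\ }
\medskip

Until Paragraph~\ref{main.pf}, all schemes are quasi-projective over $\CC$. We write $\dc_X$ for the normalized dualizing complex, $\DB_X$ for the 0th Du~Bois complex, and $\udc_X:=R\sHom(\DB_X,\dc_X)$.

\begin{say}[Hodge modules]\label{mhm.say}
We use Saito's algebraic mixed Hodge modules, with rational coefficients and right $\mathcal D$-modules. Call $M\in D^b\mathrm{MHM}(X)$ {\it effective} if $F_{-1}\cH^eM=0$ for every $e$. For such $M$ set
$$
\omega(M):=\mathrm{gr}^F_0\mathrm{DR}(M)\in D^b_{\rm coh}(X).
$$
We need the following results.

\smallskip\noindent(\ref{mhm.say}.1)
We have $h^e\omega(M)=\omega(\cH^eM)=F_0\cH^eM$. Effective modules are closed under subquotients and extensions, and $\omega$ is an exact functor from these to coherent sheaves. If $f$ is projective, then $f_*M$ is effective and $\omega(f_*M)\simeq Rf_*\omega(M)$. See \cite[2.3.7]{Sai88} and \cite{Sai90}.

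\smallskip\noindent(\ref{mhm.say}.2)
Pure modules are semisimple, and simple modules are pure. If $N$ is a pure module and $f$ is projective, then $f_*N\simeq\sum_j\cH^jf_*N[-j]$ and the $\cH^jf_*N$ are pure \cite{Sai88, Sai90}. Thus, for $N$ also effective, $Rf_*\omega(N)\simeq\sum_jR^jf_*\omega(N)[-j]$; see \cite{Sai91}.

\smallskip\noindent(\ref{mhm.say}.3)
The dual $M_X$ of $\QQ^H_X$ is effective, and $\omega(M_X)\simeq\udc_X$ \cite[Sec.4]{Sai00}. For a projective $f:Y\to X$, the map $f_*M_Y\to M_X$ induces the dual of $\DB_X\to Rf_*\DB_Y$. If $X$ is reduced, then the maps $h^e(\udc_X)\to h^e(\dc_X)$ are injective \cite[3.3]{KS16}.

\smallskip\noindent(\ref{mhm.say}.4)
Let $t$ be a regular function and $j$ the inclusion of $(t\neq0)$ into $X$. The functors $j_!j^*$ and $j_*j^*$ are exact and preserve effective modules. We get exact functors and natural maps
$$
\omega_!(M):=\omega(j_!j^*M)\to\omega(M)\to\omega_*(M):=\omega(j_*j^*M).
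$$
By \cite[3.2.2--3]{Sai88} and \cite[2.8]{Sai90}, $\omega_!(M)$ and $\omega_*(M)$ are the intersections of $\omega(M)[1/t]$ with the terms $V_{<0}$ and $V_0$ of the $V$-filtration of $j_*j^*M$ along $t$. So $t$ is a nonzerodivisor on $\omega_*(M)$, and
$$
t\,\omega_*(M)\subset\omega_!(M)\subset\omega_*(M).
$$

\noindent(\ref{mhm.say}.5)
Let $N$ be a pure, effective module on $X\subset\PP^r\times S$, and set $\cF:=\omega(N)$. Let $H\subset X$ be cut out by a general hypersurface of $\PP^r$, and let $j:X\setminus H\to X$ be the inclusion. Since $H$ is non-characteristic, there is an exact sequence $0\to N\to j_*j^*N\to N_H\to0$ with $N_H$ pure, and $\omega$ turns it into
$$
0\to\cF\to\cF(H)\to\cF(H)|_H\to0.
$$
See the proof of \cite[2.33]{Sai90}, or \cite{Sch16}.
\end{say}

\begin{say}[Pieces]\label{piece.say}
Let $M$ be effective. A {\it piece} of $M$ of degree $e$ is a nonzero sheaf $\omega(N)$, where $N$ is a simple subquotient of $\cH^eM$. Thus $h^e\omega(M)$ has a finite filtration whose quotients are the pieces of degree $e$. A {\it piece of $X$} is a piece of $M_X$. On an open subset, each piece restricts to a piece or to 0.

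In a distinguished triangle, every piece of one term is a piece of one of the other two. From (\ref{mhm.say}.1--2) we also get the following.

\smallskip\noindent(\ref{piece.say}.1)
If $M'\to M$ induces surjections $h^e\omega(M')\to h^e\omega(M)$ for all $e$, then every piece of $M$ is a piece of $M'$.

\smallskip\noindent(\ref{piece.say}.2)
Let $f$ be projective and $\mathcal G$ a piece of $f_*M$ of degree $e$. Then $\mathcal G[-j]$ is a direct summand of $Rf_*\cF$, for some $j\geq 0$ and some piece $\cF$ of $M$ of degree $e-j$.
\end{say}

\begin{defn}\label{tame.defn}
Let $g:X\to S$ be a flat morphism to a CM variety of dimension $d$, and $s\in S$ a closed point. Set $(A,\fm,k):=\OO_{S,s}$. A coherent sheaf $\cF$ on $X$ is {\it coflat} at $x\in X_s$ if
$$
\Ext^j_A(k,\cF_x)=0\quad\mbox{for } j\neq d.
$$
Since $g$ is flat, these groups are the stalks of the $\sExt^j_X(\OO_{X_s},\cF)$. We say that $g$ is {\it tame} at a closed point $x\in X_s$ if $X$ is Du~Bois at $x$ and every piece of $X$ is coflat at $x$.

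A finite $A$-module is called {\it $\omega$-free} if it is isomorphic to $\omega_A^r$ for some $r\geq0$. This holds iff $\Ext^j_A(k,-)$ vanishes on it for $j<d$ and for $j\gg0$; see \cite[3.3.28]{BH93}. Hence extensions and direct summands of $\omega$-free modules are $\omega$-free.
\end{defn}

The proof has a local and a global part.

\begin{prop}\label{tame.prop}
Using the notation of Definition~\ref{tame.defn}, $g$ is tame at $x$ in each of the following cases.
\begin{enumerate}
\item $X$ has a rational singularity at $x$.
\item $S$ has a rational singularity at $s$, and $X_s$ is Du~Bois at $x$.
\item $S$ is smooth and (\ref{lc.thm}.1) holds at $x$.
\end{enumerate}
\end{prop}

Proof. In the first case we may assume that $X$ has rational singularities, so it is Du~Bois \cite{Kov99}. Applying (\ref{piece.say}.1--2) to a resolution shows that $\omega_X$ is the only piece of $X$. It is coflat since $X_s\subset X$ is CM of codimension $d$.

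The other two cases are treated in Paragraphs~\ref{db.pf} and \ref{lc.pf}. \qed

\begin{thm}\label{tame.thm}
Using the notation of Definition~\ref{tame.defn}, assume that $g$ is projective. Let $Z\subset X_s$ be a closed subset such that $g$ is tame at every closed point of $X_s\setminus Z$. Then the conclusion of Theorem~\ref{main.thm} holds.
\end{thm}

We start with the pure case. We may assume that $S$ is affine, and we set $\dim\emptyset=-\infty$.

\begin{lem}\label{pure.lem}
Let $N$ be a pure, effective module on $X$. Assume that $\cF:=\omega(N)$ is coflat at every closed point of $X_s\setminus Z$. Then $(R^jg_*\cF)_s$ is $\omega$-free for $j>\dim(Z\cap\supp\cF)$.
\end{lem}

Proof. We use induction on $j\geq0$. Set $\cF^s:=\sExt^d_X(\OO_{X_s},\cF)$.

If $j=0$, then $\cF$ is coflat along all of $X_s$. Hence
$$
R\Hom_A\bigl(k,(Rg_*\cF)_s\bigr)\simeq R\Gamma(X_s,\cF^s)[-d]
$$
is bounded, and has no cohomology in degrees $<d$. By (\ref{mhm.say}.2), $g_*\cF$ is a direct summand of $Rg_*\cF$. So $(g_*\cF)_s$ is $\omega$-free.

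If $j>0$, take $H$ as in (\ref{mhm.say}.5), of such large degree that $R^jg_*\cF(H)=0$. Being general, $H$ contains no associated point of $\cF$ or of $\cF^s$, and no irreducible component of $Z\cap\supp\cF$. Thus $\omega(N_H)=\cF(H)|_H$ is coflat along $X_s\setminus Z$, and $(R^{j-1}g_*\omega(N_H))_s$ is $\omega$-free by induction. The connecting map
$$
R^{j-1}g_*\omega(N_H)\to R^jg_*\cF
$$
is surjective. It is obtained by applying $\omega$ to the morphism $\cH^{j-1}g_*N_H\to\cH^jg_*N$ between semisimple modules, so it splits. \qed

\begin{say}[Proof of Theorem~\ref{tame.thm}]\label{tame.pf}
Set $c:=\depth_Z\OO_{X_s}$; we may assume that $c\geq1$. Represent $(Rg_*\OO_X)_s$ by a finite complex of finite, free $A$-modules
$$
P^0\stackrel{\partial^0}{\longrightarrow}P^1\stackrel{\partial^1}{\longrightarrow}\cdots,
\quad\mbox{where }\partial^i\equiv0\bmod\fm.
$$
Such a complex computes the direct images after any base change, so we need to prove that
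$$
\partial^i=0\quad\mbox{for } i<c.
\eqno{(\ref{tame.pf}.1)}
$$

By flatness, $\depth\OO_{X,z}\geq d+c$ for every $z\in Z$. This has two consequences. First, $X$ is reduced near $X_s$. Otherwise the support of the nilradical meets $X_s$ in a nonempty subset of $Z$. At a generic point $z$ of this subset, $\OO_{X,z}$ has a nonzero submodule of dimension $\leq d$, contradicting the depth bound. So, after shrinking $S$, we may assume that $X$ is reduced. Second, local duality gives that
$$
\dim\bigl(Z\cap\supp h^{-e}(\dc_X)\bigr)\leq e-d-c\quad\mbox{for every } e.
\eqno{(\ref{tame.pf}.2)}
$$

Fix $i<c$. By (\ref{piece.say}.2), $R^{-d-i}g_*\udc_X$ is an iterated extension of direct summands of the sheaves $R^{e-d-i}g_*\cF$, where $\cF$ is a piece of $X$ of degree $-e$. By (\ref{mhm.say}.3), such an $\cF$ is a subquotient of $h^{-e}(\dc_X)$. So (\ref{tame.pf}.2) shows that Lemma~\ref{pure.lem} applies, and $(R^{-d-i}g_*\udc_X)_s$ is $\omega$-free. We claim that
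$$
\bigl(R^{-d-i}g_*\udc_X\bigr)_s\to\bigl(R^{-d-i}g_*\dc_X\bigr)_s
\quad\mbox{is an isomorphism.}
\eqno{(\ref{tame.pf}.3)}
$$

Let $C$ be the cone of $\udc_X\to\dc_X$. By (\ref{mhm.say}.3), $h^{-e}(C)$ is a quotient of $h^{-e}(\dc_X)$. Its support meets $X_s$ only in $Z$, since $X$ is Du~Bois at tame points. By (\ref{tame.pf}.2), $(R^{e-d-i}g_*h^{-e}(C))_s=0$ for every $e$. Thus $(R^{-d-i}g_*C)_s=0$, and the map is surjective.

Its source is torsion free, so injectivity can be checked generically. Over a dense open subset of $S$, the terms of a hyperresolution of $X$ are smooth, and the direct images of $\OO_X$ and of $\DB_X$ are locally free and commute with restriction to the fibers $X_u$. Since $X_u$ is projective, the composite
$$
H^i(X_u^{\rm an},\CC)\to H^i(X_u,\OO_{X_u})\to H^i(X_u,\DB_{X_u})
\eqno{(\ref{tame.pf}.4)}
$$
is surjective. So $R^ig_*\OO_X\to R^ig_*\DB_X$ is generically surjective, and duality gives (\ref{tame.pf}.3).

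By duality again, $(Rg_*\dc_X)_s\simeq\Hom(P^\bullet,\omega_A)[d]$. We prove (\ref{tame.pf}.1) by induction on $i$. If $\partial^{i-1}=0$, then we have just shown that
$$
Q:=\operatorname{coker}\bigl(\Hom(P^{i+1},\omega_A)\to\Hom(P^i,\omega_A)\bigr)
$$
is $\omega$-free. Since $\partial^i\equiv0\bmod\fm$, the $\omega$-free modules $Q$ and $\Hom(P^i,\omega_A)$ have the same minimal number of generators. So they are isomorphic, and the surjection $\Hom(P^i,\omega_A)\to Q$ is bijective. Thus $\Hom(\partial^i,\omega_A)=0$. Since $\omega_A$ is faithful, $\partial^i=0$. \qed
\end{say}

\begin{say}[Proof of Theorems~\ref{main.thm} and \ref{lc.thm}]\label{main.pf}
Theorem~\ref{lc.thm} is the combination of Proposition~\ref{tame.prop} and Theorem~\ref{tame.thm}.

For Theorem~\ref{main.thm} we again need to prove (\ref{tame.pf}.1). This property is preserved by local base changes, and descends along flat ones. So we may assume that $S=\spec A$, where $(A,\fm)$ is complete, local, with coefficient field $k$. Depth, and the rational and Du~Bois loci, are compatible with field extensions. Hence, for data of finite type over $k$, we may pass to $k=\CC$ by the Lefschetz principle.

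Assume first that $X_s\setminus Z$ is Du~Bois. Here the argument of \cite{DJ74} applies. It is enough to prove (\ref{tame.pf}.1) modulo each power of $\fm$, so we may assume that $A$ is Artinian and $k=\CC$. The cone of $\OO_{X_s}\to\DB_{X_s}$ is supported on $Z$, and $H^i_Z(X_s,\OO_{X_s})=0$ for $i<c$. So the second map in (\ref{tame.pf}.4), for $u=s$, is injective, and the first one is surjective. The first map factors through $H^i(X,\OO_X)$. Thus $\ker\partial^i\to P^i\otimes k$ is onto, and $\partial^i=0$.

Otherwise $X$ has a rational singularity at some point of $X_s$. Then $A$ is CM, hence finite and flat over $R:=k[[t_1,\dots,t_d]]$. By \cite{Pop86}, $R$ is a filtered colimit of smooth $k[t_1,\dots,t_d]$-algebras $R'$. For a suitable $R'$, our family is the pull-back of
$$
X'\stackrel{g'}{\longrightarrow}S'\longrightarrow\spec R',
$$
where $g'$ is flat and projective, and the second map is finite and flat. The image $s'\in S'$ of $s$ is a $k$-point, and $X'_{s'}=X_s$.

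Let $\hat R'$ be the completion of $R'$ at the image of $s'$. Then $\hat R'\to R$ is a surjection of regular local rings, so its kernel is generated by a regular sequence. By flatness, $X$ is cut out by a regular sequence in $X'\times_{R'}\hat R'$. An excellent local $\QQ$-algebra has rational singularities if its quotient by a nonzerodivisor does. This is Elkik's theorem \cite{Elk78}, as extended by Murayama \cite{Mur25}. Comparing completions, we see that $X'$ has a rational singularity at every point of $X_s$ where $X$ has one. Therefore $S'$ has a rational singularity at $s'$ by \cite{Bou87}.

Now pass to $k=\CC$ and shrink $S'$. By (\ref{tame.prop}.1--2), $g'$ is tame at the closed points of $X_s\setminus Z$. Theorem~\ref{tame.thm} gives (\ref{tame.pf}.1) for $g'$, hence also for $g$. \qed
\end{say}

\subsection*{Examples}{\ }
\medskip

Jumps of $h^i(X_s,\OO_{X_s})$ in families where all fibers are singular are given in \cite[12--13]{KK25}. In our first example the general fiber is smooth.

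\begin{exmp}\label{sharp.exmp}
Fix $c\geq1$. On $\PP^1_{u:v}\times\Aff^1_t$ let $\cE$ be the cokernel of
$$
(u,v,0,\dots,0,t):\OO(-1)\to\OO^{c+1}\oplus\OO(-1).
$$
It is locally free of rank $c+1$, with trivial determinant, and
$$
\cE_t\cong\OO^{c+1}\mbox{ for } t\neq0,\qquad
\cE_0\cong\OO(1)\oplus\OO^{c-1}\oplus\OO(-1).
$$
Let $p:P\to\PP^1\times\Aff^1$ be the bundle of rank 1 quotients of $\cE$, and $\sigma\subset P_0$ the curve given by $\cE_0\to\OO(-1)$. The sections coming from $\OO^{c+1}$ generate $\OO_P(1)$ outside $\sigma$. Hence $L:=\OO_P(c+2)\otimes p^*\OO(1)$ is also generated outside $\sigma$.

Let $X\to P$ be the double cover given by a general section of $L^2$, and $Z\subset X_0$ the preimage of $\sigma$. The fibers of $X\to\Aff^1$ are Gorenstein of dimension $c+1$. By Bertini, $X$ and $X_0$ are smooth outside the curve $Z$. So $X_0$ is reduced and $\depth_Z\OO_{X_0}=c$. After shrinking $\Aff^1$ around 0, all other fibers are smooth.

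The only nonzero direct image of $L^{-1}$ is $R^cp_*L^{-1}\cong\cE^\vee(-1)$. Therefore
$$
h^c(X_t,\OO_{X_t})=h^0\bigl(\PP^1,\cE_t^\vee(-1)\bigr)=
\begin{cases}1&\mbox{if } t=0,\\ 0&\mbox{if } t\neq0.\end{cases}
$$
So Theorem~\ref{main.thm} fails for $i=c$. For $c=1$ we get a smooth surface that degenerates to a reduced, CM surface with larger $h^1(\OO)$, as asked for in \cite[Question 14]{KK25}.
\end{exmp}

\begin{exmp}\label{dominant.exmp}
Let $(q=0)\subset\PP^2$ be a smooth cubic, and $l_1,l_2$ linear forms without common zero on it. Then
$$
T:=(q=xl_1+yl_2=0)\subset\Aff^2_{xy}\times\PP^2
$$
is a smooth surface. Let $Y$ be the blow-up of $T$, with exceptional divisor $E$. The fibers of $T\to\Aff^2$ are finite, except that the whole cubic lies over the origin. So every fiber of $Y\to\Aff^2$ has dimension 2, and $Y$ is flat over $\Aff^2$.

Glue two copies of $Y$ along $E$ to get $g:X\to\Aff^2$. As an $\OO_Y$-module, $\OO_X=\OO_Y\oplus\OO_Y(-E)$, so $g$ is flat and projective. The singularities of $X$ are normal crossings, and all three strata dominate $\Aff^2$.

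The direct images of $\OO_Y(-E)$ are those of the ideal sheaf $I_T$. The Koszul resolution $0\to\OO(-4)\to\OO(-3)\oplus\OO(-1)\to I_T\to0$ gives that
$$
R^2g_*\OO_X\cong\operatorname{coker}\bigl((x,y,0):\OO_{\Aff^2}^3\to\OO_{\Aff^2}\bigr).
$$
This is a nonzero torsion sheaf. Here (\ref{lc.thm}.1) fails only for the stratum $E$, whose fiber dimension jumps from 1 to 2 at the origin.
\end{exmp}

\begin{exmp}\label{nonsplit.exmp}
Let $S\to\PP^2$ be a K3 double plane with involution $\iota$. In the trivial family $S\times(S\times\PP^1)\to S$, identify the disjoint sections $s\mapsto(s,s,0)$ and $s\mapsto(s,\iota(s),\infty)$. Since $\iota$ preserves an ample line bundle, we get a flat, projective $g:X\to S$. Its fibers are Du~Bois. We have
$$
Rg_*\OO_X\simeq\OO_S\oplus\operatorname{Cone}\bigl(H^2(S,\OO_S)\otimes\OO_S[-2]\to\OO_S\bigr)[-1],
$$
where the map corresponds to the endomorphism $1-\iota^*=2$ of $H^2(S,\OO_S)$. So $Rg_*\OO_X$ does not split.
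\end{exmp}

\subsection*{Du~Bois fibers}{\ }
\medskip

Here we prove (\ref{tame.prop}.2), working over $\CC$. The first step handles one parameter.

\begin{lem}\label{cut.lem}
Let $t$ be a nonzerodivisor on $X$ such that $X$ and $X_1:=(t=0)$ are Du~Bois. Let $N\subset\cH^eM_X$ be a submodule. Then
\begin{enumerate}
\item $t$ is a nonzerodivisor on $h^e(\dc_X)$ and on $h^e(\dc_X)/\omega(N)$, and
\item the image of $\omega(N)$ in $h^e(\dc_X)|_{X_1}\cong h^{e+1}(\dc_{X_1})$ is $\omega(N')$, for some submodule $N'\subset\cH^{e+1}M_{X_1}$.
\end{enumerate}
\end{lem}

Proof. Set $P:=\cH^eM_X$ and use the notation of (\ref{mhm.say}.4). Apply $\omega$ to the triangle $M_{X_1}\to M_X\to j_*j^*M_X$. The first map becomes the dual of $\OO_X\to\OO_{X_1}$. So the resulting triangle is isomorphic to
$$
\dc_{X_1}\longrightarrow\dc_X\stackrel{t}{\longrightarrow}\dc_X\stackrel{+1}{\longrightarrow},
$$
by an isomorphism that is the identity on the first two terms. We get an isomorphism $\beta:\omega_*(P)\to\omega(P)$ whose composite with the natural map $\omega(P)\to\omega_*(P)$ is multiplication by $t$.

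By (\ref{mhm.say}.4), $t$ is then a nonzerodivisor on $\omega(P)$. As this holds for every $e$, we get the isomorphism in (\ref{cut.lem}.2). Moreover, the natural map is injective with image $t\,\omega_*(P)$. Using (\ref{mhm.say}.4) once more,
$$
\omega_!(P)=\omega(P)=t\,\omega_*(P).
$$
The functors $\omega/\omega_!$ and $\omega_!/t\omega_*$ are exact, so the same equalities hold for $N$ and for $P/N$. Hence $t$ is a nonzerodivisor on $\omega(P/N)$, and $\beta(\omega_*(N))=\omega(N)$. We can take $N'$ to be the image of $j_*j^*N\to j_*j^*P\to\cH^{e+1}M_{X_1}$. \qed

\begin{say}[Proof of (\ref{tame.prop}.2)]\label{db.pf}
The claim is local at $x$. So we may assume that $X$ and $S$ are affine, $S$ has rational singularities, and $X_s$ is Du~Bois. By \cite[Cor.1.5]{KK20}, we may also assume that the cohomology sheaves of $\dc_{X/S}$ are flat over $S$ and commute with base change.

Let $\pi:\tilde S\to S$ be a projective resolution. Its reduced fiber $B$ over $s$ is connected. Set $\tilde X:=X\times_S\tilde S$, with projection $p:\tilde X\to X$. Since $p$ is proper, an open condition that holds along $X_s\times B$ can be assumed to hold on all of $\tilde X$, by shrinking $X$.

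Let $t_1,\dots,t_d$ be coordinates at a closed point $b\in B$. A scheme is Du~Bois near a Du~Bois Cartier divisor \cite[4.1]{KS16}. So $\tilde X$ and all the subschemes $(t_1=\dots=t_r=0)$ are Du~Bois near $\tilde X_b=X_s$. We may thus assume that $\tilde X$ is Du~Bois. Flat base change gives that $Rp_*\OO_{\tilde X}\simeq\OO_X$. Hence $\OO_X\to\DB_X$ has a left inverse, and $X$ is Du~Bois by \cite{Kov99}. Also, $\omega(p_*M_{\tilde X})\simeq\omega(M_X)$.

Let $\cF$ be a piece of $X$. By (\ref{piece.say}.1--2), $\cF[-a]$ is a direct summand of $Rp_*\tilde\cF$, for some $a\geq0$ and some piece $\tilde\cF$ of $\tilde X$. Write $\tilde\cF=\omega(N_2/N_1)$ with $N_1\subset N_2\subset\cH^eM_{\tilde X}$. Set $E:=h^{e+d}(\dc_{X/S})$, so that
$$
\omega(\cH^eM_{\tilde X})=p^*E\otimes\omega_{\tilde S}
\quad\mbox{and}\quad
E_s:=E|_{X_s}=h^{e+d}(\dc_{X_s}).
$$
For $r=1,2$, define $\cN_r\subset p^*E$ by $\omega(N_r)=\cN_r\otimes\omega_{\tilde S}$, and set $\cQ_r:=p^*E/\cN_r$.

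Apply Lemma~\ref{cut.lem} successively to $t_1,\dots,t_d$. First, we see that these form a regular sequence on $\cQ_r$ along $\tilde X_b$. So we may assume that $\cQ_r$ is flat over $\tilde S$. Second, the fiber $\cN_r(b)\subset E_s$ equals $\omega(N')$ for some submodule $N'\subset\cH^{e+d}M_{X_s}$. (The identification with $E_s$ given by the lemma differs from the one given by base change by an automorphism of $\dc_{X_s}$. This is multiplication by a unit, so it preserves subsheaves.)

\medskip
\noindent{\it Claim \ref{db.pf}.1.} There is a subsheaf $J_r\subset E_s$ such that $\cN_r|_{X_s\times B}=J_r\boxtimes\OO_B$.
\medskip

Mixed Hodge modules have finite length, and their Hom groups are finite dimensional over $\QQ$. So each of them has only countably many submodules, and $b\mapsto\cN_r(b)$ takes only countably many values. Let $B'\subset B$ be an irreducible component. Since $\CC$ is uncountable, some value $J$ is taken on a Zariski dense subset of $B'$. By generic freeness, $\cN_r|_{X_s\times B'}$ and $J\boxtimes\OO_{B'}$ agree over a dense open subset of $B'$. Both have flat quotients in $E_s\boxtimes\OO_{B'}$, so they agree everywhere. Since $B$ is connected, $J$ does not depend on $B'$. The claim follows, since $B$ is reduced and the quotients are flat.

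Now view $\cQ_1$, $\cQ_2$ and $\cP:=\cN_2/\cN_1$ as flat, quasi-coherent sheaves on $\tilde S$, using the affine morphism $\tilde X\to\tilde S$. Choose global sections of $E$, indexed by a set $\Lambda_2$, that give a $k$-basis of $H^0(X_s,E_s/J_2)$. Enlarge this to a family, indexed by $\Lambda_1$, that gives a basis of $H^0(X_s,E_s/J_1)$. We get maps
$$
\OO_{\tilde S}^{(\Lambda_1)}\longrightarrow\cQ_1\longleftarrow\OO_{\tilde S}^{(\Lambda_2)}\oplus\cP.
\eqno{(\ref{db.pf}.2)}
$$
By (\ref{db.pf}.1) they are isomorphisms over $B$. By flatness, they become quasi-isomorphisms after tensoring with the Koszul complex on a set of generators of $\fm$, since its cohomology sheaves on $\tilde S$ are iterated extensions of $\OO_B$-modules.

Tensor (\ref{db.pf}.2) with $\omega_{\tilde S}$, apply $R\pi_*$ and localize at $s$. The cones of the resulting maps are killed by the Koszul complex, hence by both of the functors $\Phi=R\Hom_A(k,-)$ and $\Phi=k\otimes^L_A-$. Since $R\pi_*\omega_{\tilde S}\simeq\omega_S$, we conclude that $\Phi\bigl(R\Gamma(\tilde X,\tilde\cF)_s\bigr)$ is a direct summand of $\Phi(\omega_A)^{(\Lambda_1)}$. Therefore so is $\Phi\bigl(H^0(X,\cF)_s\bigr)[-a]$.

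If $a>0$, the second choice of $\Phi$ shows that $\cF/\fm\cF=0$, so $\cF_x=0$. If $a=0$, the first choice shows that $\cF$ is coflat at $x$. \qed
\end{say}

\subsection*{Log canonical centers}{\ }
\medskip

Here we prove (\ref{tame.prop}.3), again over $\CC$. The splitting (\ref{lc.pf}.1) follows the method of \cite{KK10}. For $T=Y^m$, the claim (\ref{lc.pf}.2) is the theorem on non-rational centers of \cite{AH12}.

\begin{say}[Proof of (\ref{tame.prop}.3)]\label{lc.pf}
We may assume that $X=U$, that $Y$ is affine, and that $K_Y+\Delta\sim_\QQ0$. Intersections of lc centers are unions of lc centers \cite{Amb11}, and unions of lc centers are Du~Bois \cite{KK10}. For an lc center $W$, let $W'\subset W$ be the union of the smaller ones. Then $W$ is seminormal and $W\setminus W'$ is normal \cite{Amb11}.

Let $M_{W,W'}$ be the cone of $M_{W'}\to M_W$, that is, the direct image of $M_{W\setminus W'}$. Then $\omega(M_{W,W'})$ is dual to the ideal sheaf $I_{W'}\subset\OO_W$. Adding the centers one at a time, in order of increasing dimension, we see that every piece $\cF$ of $X$ is a piece of $M_{W,W'}$ for some lc center $W\subset X$.

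Take a crepant dlt model $f:(Y^m,\Delta^m)\to(Y,\Delta)$. By adjunction, each of its lc centers $T$ carries a dlt pair $(T,\Delta_T)$ with $K_T+\Delta_T\sim_\QQ0$, whose lc centers are those of $(Y^m,\Delta^m)$ contained in $T$. In particular, $T$ has rational singularities. Choose a log resolution $q_T:T'\to T$ that is an isomorphism over the generic points of all lc centers, and write
$$
K_{T'}+D_T+\Theta_T=q_T^*(K_T+\Delta_T)+G_T.
$$
Here $D_T$ is the birational transform of $\lfloor\Delta_T\rfloor$, $\lfloor\Theta_T\rfloor=0$, and $G_T$ is effective, integral and exceptional. See \cite{Kol13} for these facts.

Let $V$ be minimal among the lc centers of $(Y^m,\Delta^m)$ with image $W$, and set $h:=f\circ q_V:V'\to W$.

\medskip
\noindent{\it Claim \ref{lc.pf}.1.} The map $I_{W'}\to Rh_*\OO_{V'}(-D_V)$ has a left inverse.
\medskip

Let $V\to\bar W\stackrel{\nu}{\to}W$ be the Stein factorization. The image of $\lfloor\Delta_V\rfloor$ in $\bar W$ is contained in $\nu^{-1}(W')$ by minimality, and equals it by \cite[Cor.11]{Kol11}. So $h_*\OO_{V'}(G_V-D_V)$ consists of the functions on $\bar W$ that vanish on $\nu^{-1}(W')$. The trace of such a function lies in $I_{W'}$, since $W$ is seminormal and normal outside $W'$. Thus $I_{W'}$ is a direct summand of $h_*\OO_{V'}(G_V-D_V)$.

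Next, $G_V-D_V\sim_\QQ K_{V'}+\Theta_V$. Hence $\OO_{V'}(G_V-D_V)$ is a direct summand of the push-forward of the dualizing sheaf of a cyclic cover with rational singularities. By the decomposition theorem \cite[3.1]{Kol86}, $h_*\OO_{V'}(G_V-D_V)$ is a direct summand of $Rh_*\OO_{V'}(G_V-D_V)$. Composing these retractions with $\OO_{V'}(-D_V)\to\OO_{V'}(G_V-D_V)$ proves the claim.

\medskip
\noindent{\it Claim \ref{lc.pf}.2.} For every lc center $T$ of $(Y^m,\Delta^m)$, the associated points of $R^if_*\OO_T$ are generic points of lc centers of $(Y,\Delta)$.
\medskip

We have $G_T\sim_\QQ K_{T'}+D_T+\Theta_T$. By the Ambro--Fujino theorem \cite[6.3]{Fuj11}, for any projective morphism $\phi$ from $T'$, every associated point of $R^i\phi_*\OO_{T'}(G_T)$ is the generic point of the image of a stratum of $(T',D_T)$. Taking $\phi=q_T$ shows that $Rq_{T*}\OO_{T'}(G_T)\simeq\OO_T$. Taking $\phi=f\circ q_T$ now gives the claim.

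\medskip

By the dual of (\ref{lc.pf}.1) and by (\ref{piece.say}.1), $\cF$ is a piece of $h_*M_{V',D_V}$. The pieces of $M_{V',D_V}$ are the dualizing sheaves of the strata of $(V',D_V)$, and these strata are resolutions of the lc centers $T\subset V$. By (\ref{piece.say}.2) and duality, a shift of $R\sHom(\cF,\dc_X)$ is therefore a direct summand of $Rf_*\OO_T$, for some $T\subset V$.

By (\ref{lc.pf}.2), each irreducible component of the support of $\sExt^{-e}(\cF,\dc_X)$ is an lc center contained in $X$. As for any coherent sheaf, this support has dimension $\leq e$. So (\ref{lc.thm}.1) gives that
$$
\dim\bigl(X_s\cap\supp\sExt^{-e}(\cF,\dc_X)\bigr)\leq e-d\quad\mbox{for every } e.
$$
By local duality, $\cF$ has depth $\geq d$ at every point of $X_s$. Thus $\Ext^j_A(k,\cF_x)=0$ for $j<d$. The same holds for $j>d$, since $A$ is regular. \qed
\end{say}

\subsection*{Splitting over a general base}{\ }
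\medskip

\begin{say}[Proof of Corollary~\ref{exc.cor}]\label{split.pf}
We may assume that $X$ and $S$ are connected. Then both are normal, and the fibers are CM of some pure dimension $n$. Theorem~\ref{main.thm} gives (\ref{exc.cor}.1) for $\OO_X$. By duality, (\ref{exc.cor}.1) also holds for $\omega_{X/S}$, and (\ref{exc.cor}.3) follows; see \cite[16 and Thm.20]{KK25}, where general Noetherian bases are allowed. Duality also shows that it is enough to split $Rg_*\OO_X$.

Let $L$ be a relatively very ample line bundle and $\ell\in H^1(X,\Omega^1_{X/S})$ its class. For $0\leq i\leq n$, cup product with $\ell^{n-i}$ and truncation give
$$
Rg_*\OO_X\to Rg_*\Omega^{n-i}_{X/S}[n-i]\to R^ng_*\Omega^{n-i}_{X/S}[-i].
$$
We show that the induced map $R^ig_*\OO_X\to R^ng_*\Omega^{n-i}_{X/S}$ has a left inverse $\rho_i$. The resulting map $Rg_*\OO_X\to\sum_iR^ig_*\OO_X[-i]$ is then a quasi-isomorphism.

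Let $\eta\in S$ be the generic point and $Y_\eta\to X_\eta$ a resolution. Then
$$
\ell^{n-i}:H^i(X_\eta,\OO_{X_\eta})=H^i(Y_\eta,\OO_{Y_\eta})\to H^n(Y_\eta,\Omega^{n-i}_{Y_\eta})
\eqno{(\ref{split.pf}.1)}
$$
is an isomorphism. Indeed, the two sides have the same dimension. Over $\CC$, the class $\ell$ is represented by a semipositive form that is positive on a dense open set. So $\int\bar\alpha\wedge\alpha\wedge\ell^{n-i}\neq0$ for every nonzero holomorphic $i$-form $\alpha$, which gives injectivity.

Define $\rho_i$ at $\eta$ as the pull-back to $Y_\eta$, followed by the inverse of (\ref{split.pf}.1). This does not depend on the resolution. It remains to check that $\rho_i$ maps $R^ng_*\Omega^{n-i}_{X/S}$ into $R^ig_*\OO_X$. The latter is locally free and $S$ is normal, so we can check this at codimension 1 points, and after completion. Thus we may assume that $S=\spec k[[t]]$.

Take a projective resolution $Y\to X$ whose central fiber $Y_0$ has simple normal crossing support. Since $H^i(Y,\OO_Y)=H^i(X,\OO_X)$, it is enough to prove that
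$$
\ell^{n-i}:H^i(Y,\OO_Y)\to H^n\bigl(Y,\Omega^{n-i}_{Y/S}(\log Y_0)\bigr)
\quad\mbox{is surjective.}
\eqno{(\ref{split.pf}.2)}
$$

Suppose first that $Y$ is instead a family over a smooth, complex, affine curve, with all other fibers smooth. By \cite[2.11]{Ste77}, the two sides of (\ref{split.pf}.2) are locally free, and they are Hodge graded quotients of the canonical extensions of the variations of Hodge structure on $H^i$ and $H^{2n-i}$ of the fibers. The map is induced by a morphism of polarizable variations. These form a semisimple category, so the map has constant rank. By (\ref{split.pf}.1) it is an isomorphism. In particular,
$$
\ell^{n-i}:H^i(Y_0,\OO_{Y_0})\to H^n\bigl(Y_0,\Omega^{n-i}_{Y/S}(\log Y_0)|_{Y_0}\bigr)
\quad\mbox{is surjective.}
\eqno{(\ref{split.pf}.3)}
$$

In general, write $k[[t]]$ as a filtered colimit of smooth $k[t]$-algebras $R'$. For a suitable $R'$, the following data descend: $Y$, the components of $Y_0$, the \'etale local equations $t=\mbox{unit}\cdot\prod x_j^{m_j}$, and $L$ with its generating sections. We may assume that, over $t\neq0$, the fibers are smooth and these sections define a generically finite map on each of their components.

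Restrict to a curve in $\spec R'$ that passes through the image of the closed point and has $t$ as a local parameter. This family has the same map (\ref{split.pf}.3) as the original one. So (\ref{split.pf}.3) holds in general, by the Lefschetz principle. Finally, $H^i(Y,\OO_Y)\to H^i(Y_0,\OO_{Y_0})$ is surjective by Theorem~\ref{main.thm}, and $H^n$ commutes with base change. Nakayama's lemma now gives (\ref{split.pf}.2). \qed
\end{say}

\begin{thebibliography}{Amb11}

\bibitem[AH12]{AH12} V.~Alexeev and C.~D. Hacon, \emph{Non-rational centers of log canonical singularities}, J. Algebra \textbf{369} (2012).

\bibitem[Amb11]{Amb11} F.~Ambro, \emph{Basic properties of log canonical centers}, Classification of algebraic varieties, Eur. Math. Soc., 2011.

\bibitem[BH93]{BH93} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Univ. Press, 1993.

\bibitem[Bou87]{Bou87} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987).

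\bibitem[DJ74]{DJ74} P.~Du~Bois and P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974).

\bibitem[Elk78]{Elk78} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978).

\bibitem[FGA]{FGA} A.~Grothendieck, \emph{Fondements de la g\'eom\'etrie alg\'ebrique}, Secr\'etariat math\'ematique, Paris, 1962.

\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[KK10]{KK10} J.~Koll\'ar and S.~J. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[KK20]{KK20} J.~Koll\'ar and S.~J. Kov\'acs, \emph{Deformations of log canonical and $F$-pure singularities}, Algebr. Geom. \textbf{7} (2020); arXiv:1807.07417.

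\bibitem[KK25]{KK25} J.~Koll\'ar and S.~J. Kov\'acs, \emph{Higher direct images of dualizing sheaves III}, arXiv:2508.16507.

\bibitem[Kol86]{Kol86} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves II}, Ann. of Math. \textbf{124} (1986).

\bibitem[Kol11]{Kol11} J.~Koll\'ar, \emph{Sources of log canonical centers}, Adv. Stud. Pure Math. \textbf{70} (2016); arXiv:1107.2863.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Kov99]{Kov99} S.~J. Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999).

\bibitem[KS16]{KS16} S.~J. Kov\'acs and K.~Schwede, \emph{Du Bois singularities deform}, Adv. Stud. Pure Math. \textbf{70} (2016).

\bibitem[MP22]{MP22} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex, and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022).

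\bibitem[Mur25]{Mur25} T.~Murayama, \emph{Relative vanishing theorems for $\mathbf Q$-schemes}, Algebr. Geom. \textbf{12} (2025); arXiv:2101.10397.

\bibitem[Par23]{Par23} S.~G. Park, \emph{Du Bois complex and extension of forms beyond rational singularities}, arXiv:2311.15159.

\bibitem[Pop86]{Pop86} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986).

\bibitem[Ray70]{Ray70} M.~Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970).

\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988).

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Sai91]{Sai91} M.~Saito, \emph{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. \textbf{52}, Part 2, Amer. Math. Soc., 1991.

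\bibitem[Sai00]{Sai00} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. \textbf{316} (2000).

\bibitem[Sch16]{Sch16} C.~Schnell, \emph{On Saito's vanishing theorem}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[Ste77]{Ste77} J.~H.~M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\end{thebibliography}

\end{document}
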